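\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Products of Dependent Non-Hermitian Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $m>1$, and let each of the $n\times n$ matrices $X_1,\ldots,X_m$ have i.i.d.\ centered entries of variance $1/n$. The matrices are not assumed independent of one another. We show that the empirical spectral distribution of $X_1\cdots X_m$ still converges to the $m$-th power of the circular law, provided that the rows of index $i$ are asymptotically centered given the rows of all other indices and that one of two non-degeneracy conditions holds. This contains the theorem of O'Rourke and Soshnikov for independent factors. For rotationally invariant entries it covers \emph{every} joint law of the factors, once their rows have been multiplied by independent random phases.
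\end{abstract}

\maketitle

\section{Introduction and Formulation of Results}

Limit theorems for the eigenvalues of a product of random matrices usually use the independence of the factors twice: to identify the limit, and to control small singular values. This paper replaces both uses by much weaker conditions.

\subsection{The Circular Law and Its Powers}

\begin{definition}
The \emph{empirical spectral distribution} (ESD) of a matrix $A$ with eigenvalues $\lambda_1,\ldots,\lambda_n$ is $\mu_A=\frac1n\sum_j\delta_{\lambda_j}$. An \emph{i.i.d.\ matrix with atom $\xi$} is an $n\times n$ matrix whose entries are independent copies of $\xi/\sqrt n$.
\end{definition}

If $\xi$ is centered with variance one, the ESD of such a matrix converges to the uniform law on the unit disk. This is the circular law, proved in that generality by Tao and Vu \cite{TV} after work of Girko \cite{Gi}, Bai \cite{Bai} and many others; see \cite{BC}.

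For a product of $m$ independent Gaussian matrices, Burda, Janik and Waclaw \cite{BJW} found the limit to be the image of the circular law under $z\mapsto z^m$. O'Rourke and Soshnikov \cite{OS} proved almost sure convergence when the atom has independent real and imaginary parts and a finite moment of order $2+\eta$. G\"otze and Tikhomirov \cite{GT} treated the expected ESD; see also Bordenave \cite{Bo}. Later work covers elliptic factors \cite{ORSV}, local laws and local statistics \cite{Ne,KOV}, and a growing number of factors \cite{Han1}. The factors are independent in all of these papers.

Less is known about dependent factors. Han's theorem on $*$-polynomials \cite{Han2} applies when the factors are fixed linear combinations of finitely many independent i.i.d.\ matrices and their adjoints. Nguyen and O'Rourke \cite{NO} studied block matrices whose blocks are coupled entry by entry. Akemann, Byun and Kang \cite{ABK} solved a model of two correlated Gaussian factors, for which the limit is different. For dependence inside a single matrix, see \cite{Ad,AC}. We know of no earlier result for products in which the form of the dependence between the factors is left unspecified.

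\subsection{Main Results}

Let $X_1,\ldots,X_m$ be i.i.d.\ matrices on a common probability space. Their joint law may depend on $n$. Write $x_{a,i}$ for row $i$ of $X_a$, and put
\[
\F_i=\sigma\big(x_{a,j}:\ 1\le a\le m,\ j\ne i\big).
\]
Our substitute for independence is the centering condition
\begin{equation}\tag{C}
\beta_n:=\frac1n\sum_{a=1}^m\sum_{i=1}^n\E\big\|\E[x_{a,i}\mid\F_i]\big\|^2\longrightarrow0 .
\end{equation}
We also use \emph{one} of the following non-degeneracy conditions. The constants do not depend on $n$.
\begin{enumerate}
\item[(N1)] There are $\alpha,K>0$ such that, if $x$ is any of the $mn$ rows, $\G$ is generated by the other $mn-1$ rows, and $b$ is a $\G$-measurable column vector, then $\E[\,|1+xb|^{-\alpha}\mid\G]\le K$.
\item[(N2)] There is $c_0>0$ such that, if $\zeta$ is any entry of $\sqrt nX_1$, $\G$ is generated by the other $mn^2-1$ entries, and $u$ is $\G$-measurable, then $\Prob(|\zeta-u|>c_0\mid\G)\ge c_0$.
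\end{enumerate}
One random phase in each row is enough for (N1). Condition (N2) concerns a single factor and allows discrete entries.

\begin{theorem}\label{thm:main}
Fix $m>1$ and centered complex random variables $\xi_1,\ldots,\xi_m$ with variances $\sigma_a^2\in(0,\infty)$. Let $X_a$ be an i.i.d.\ matrix with atom $\xi_a$. Suppose that the joint law of $X_1,\ldots,X_m$ satisfies {\rm(C)} and either {\rm(N1)} or {\rm(N2)}. Then the ESD of $X_1\cdots X_m$ converges weakly, in probability, to the law with density
\begin{equation}\label{eq:law}
\frac1{m\pi}\,\sigma^{-2/m}|z|^{2/m-2}\,\mathbf 1_{\{|z|\le\sigma\}},\qquad \sigma=\sigma_1\cdots\sigma_m .
\end{equation}
If, in addition, the $n$ tuples $(x_{1,i},\ldots,x_{m,i})$ are independent, the convergence holds with probability $1$.
\end{theorem}

Independent factors satisfy (C) and (N2), so Theorem \ref{thm:main} contains the main theorem of \cite{OS}. The next two statements show how much dependence it allows.

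\begin{corollary}\label{cor:phase}
Let the $\xi_a$ be rotationally invariant, and let $X_1,\ldots,X_m$ have any joint law. Let $D_1,\ldots,D_m$ be diagonal matrices whose diagonal entries are uniform on the unit circle, independent of each other and of the factors. Then the ESD of $D_1X_1\cdots D_mX_m$ converges in probability to \eqref{eq:law}.
\end{corollary}

Here $X_2,\ldots,X_m$ may be arbitrary measure-preserving functions of $X_1$, such as its adjoint or any rearrangement of its entries.

To \emph{$\eps$-refresh} $X_1$ means to replace each entry, independently with probability $\eps$, by an independent copy.

\begin{corollary}\label{cor:refresh}
Fix $\eps\in(0,1]$.
\begin{enumerate}[(a)]
\item For each $i$, couple $x_{1,i},\ldots,x_{m,i}$ in any way, independently for different $i$, and then $\eps$-refresh $X_1$. The ESD of the product converges to \eqref{eq:law} with probability $1$.
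\item Let the $\xi_a$ be symmetric and let the factors have any joint law. Multiply all of them on the left by one independent diagonal matrix of i.i.d.\ uniform signs, and then $\eps$-refresh the first factor. The ESD of the product converges to \eqref{eq:law} in probability.
\end{enumerate}
\end{corollary}

\begin{remark}
No fixed positive bound on $\beta_n$ can replace (C). Let $X_1,Z$ be independent i.i.d.\ matrices with standard complex Gaussian atom, and let $X_2=\rho X_1^*+\sqrt{1-\rho^2}\,Z$ with $0<\rho<1$; compare \cite{ABK}. Then (N2) holds and $\beta_n\to2\rho^2$. However, $\|X_1X_2\|$ stays bounded and $\frac1n\tr X_1X_2\to\rho$, whereas \eqref{eq:law} has mean zero.
\end{remark}

\section{Notation and Setup}

By scaling we take $\sigma_1=\cdots=\sigma_m=1$. Put $N=mn$, $[N]=\{1,\ldots,N\}$ and $M=X_1\cdots X_m$. As in \cite{BJW,OS}, we use the linearization
\[
Y=\begin{pmatrix}0&X_1&&\\&\ddots&\ddots&\\&&0&X_{m-1}\\X_m&&&0\end{pmatrix}.
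\]
The matrix $Y^m$ is block diagonal. Its blocks are the cyclic rearrangements of the product, the first being $M$. Hence $\mu_M$ is the image of $\mu_Y$ under $z\mapsto z^m$.

The singular values of $A$ are $s_1(A)\ge s_2(A)\ge\cdots$, and $\nu_A$ is their empirical distribution. We write $\|A\|$, $\|A\|_{HS}$ and $\|A\|_1$ for the operator, Hilbert--Schmidt and trace norms, and $A_{I,J}$ for the submatrix with rows $I$ and columns $J$. The constants $C,c>0$ do not depend on $n$ and may vary. We say that \emph{$\log$ is uniformly integrable} for a sequence $A_n$ if
\[
\lim_{L\to\infty}\limsup_{n\to\infty}\int_{|\log s|>L}|\log s|\,\nu_{A_n}(\ud s)=0 .
\]

Theorem \ref{thm:main} rests on three lemmas, proved in Sections \ref{sec:sv}, \ref{sec:N1} and \ref{sec:N2}.

\begin{lemma}[Universality of the singular values]\label{lem:sv}
There are probability measures $\nu_z,\nu'_z$, depending only on $m$ and $z\in\C$, such that {\rm(C)} implies $\nu_{Y-z}\to\nu_z$ and $\nu_{M-z}\to\nu_z'$ weakly in probability. The convergence is almost sure if the tuples of rows are independent.
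\end{lemma}

\begin{lemma}\label{lem:N1}
Under {\rm(N1)}, for every $z\ne0$, almost surely $\log$ is uniformly integrable for $Y-z$.
\end{lemma}

\begin{lemma}\label{lem:N2}
Under {\rm(N2)}, for almost every $z$, almost surely $\log$ is uniformly integrable for $M-z$.
\end{lemma}

We first record some facts about a single factor. They hold whatever the joint law is. Let $\widetilde X_a$ be obtained from $X_a$ by truncating each copy of $\xi_a$ at level $\log n$, recentering it, and rescaling it to variance one.

\begin{lemma}\label{lem:single}
Let $X=X_a$ and $\widetilde X=\widetilde X_a$.
\begin{enumerate}[(i)]
\item $\E\|X-\widetilde X\|_{HS}^2=o(n)$, and $\E\|\widetilde X\|^p=O(1)$ for every $p$. Almost surely, $\|\widetilde X\|\le C$ for large $n$.
\item Almost surely, $\sum_js_j(X)^{1/2}\le2n$ for large $n$, and $\sum_js_j(X-\widetilde X)^{1/2}=o(n)$.
\item For each $\gamma>0$ there is $\theta>0$ such that, almost surely for large $n$, every $X_{I,J}$ with $|I|,|J|\ge\gamma n$ has at least $\theta n$ singular values $\ge\theta$.
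\end{enumerate}
\end{lemma}

\begin{proof}
The first claim in (i) is dominated convergence. The norm bound for independent centered bounded entries \cite[Corollary 3.12 and Remark 3.13]{BvH}, applied to the symmetric dilations of the real and imaginary parts, gives
\[
\Prob(\|\widetilde X\|\ge C+t)\le4n\exp(-cnt^2/\log^2n).
\]
This proves the other two claims.

For any matrix, $\sum_js_j^{1/2}$ is at most the sum of the square roots of the norms of the rows. For $X$ and $X-\widetilde X$ these square roots are independent and have bounded fourth moments. Their means are at most $1$ and $o(1)$, respectively. The fourth moment bound for independent sums and the Borel--Cantelli lemma give (ii).

By Hoeffding's inequality and a union bound, $\|\widetilde X_{I,J}\|_{HS}^2\ge\gamma^2n/2$ for all $I,J$ in (iii), except with probability $4^n\exp(-cn^2/\log^4n)$. Since $\|\widetilde X\|\le C$, at least $\gamma^2n/(4C^2)$ singular values of $\widetilde X_{I,J}$ exceed $\gamma/2$. By (ii), only $o(n)$ singular values of $X-\widetilde X$ exceed $\gamma/4$. Weyl's inequality gives (iii).
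\end{proof}

Part (ii) and the inequality $s_j(M)\le\prod_as_{\lceil j/m\rceil}(X_a)$ show that, for fixed $z$, almost surely for large $n$ and all $j$,
\begin{equation}\label{eq:large}
s_j(Y-z)\le C(N/j)^2,\qquad s_j(M-z)\le C(n/j)^{2m}.
\end{equation}
Thus only the small singular values are at issue in Lemmas \ref{lem:N1} and \ref{lem:N2}.

\section{Proof of Theorem \ref{thm:main}}

We use Girko's Hermitization in the following form \cite[Lemma 4.3]{BC}. Suppose that, for almost every $z$, $\nu_{A_n-z}$ converges weakly to a non-random probability measure $\nu_z$, and that almost surely $\log$ is uniformly integrable for $A_n-z$. Then $\mu_{A_n}$ converges weakly to a non-random measure determined by the family $(\nu_z)$. The convergence is in probability or almost sure, according to the mode of convergence of $\nu_{A_n-z}$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Under (C) and (N1), Lemmas \ref{lem:sv} and \ref{lem:N1} show that $\mu_Y$, and hence $\mu_M$, converges to a limit depending only on $m$. Under (C) and (N2), Lemmas \ref{lem:sv} and \ref{lem:N2} show the same for $\mu_M$ directly. In both cases the mode of convergence is that of Lemma \ref{lem:sv}.

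It remains to identify the two limits. For $\rho\ge0$ we have $|1+\rho e^{i\phi}|\ge|\sin\phi|$. Therefore (N1) holds with $\alpha=1/2$ whenever the conditional law of each row is invariant under multiplication by $e^{i\phi}$. In particular, independent complex Gaussian factors satisfy (C), (N1) and (N2). For them the limit is \eqref{eq:law}, by \cite{OS}.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:phase} and \ref{cor:refresh}]
In Corollary \ref{cor:phase}, each $D_aX_a$ is an i.i.d.\ matrix. The phases give $\beta_n=0$ and, as just noted, (N1). In Corollary \ref{cor:refresh}, the factors are i.i.d.\ matrices with $\beta_n=0$ before refreshing. Refreshing preserves these two properties, as well as the independence of the tuples in (a). It produces (N2) because $\xi_1$ is not constant.
\end{proof}

\section{Proof of Lemma \ref{lem:sv}}\label{sec:sv}

Condition (C) says nothing about conditional variances, so the usual concentration of quadratic forms is unavailable. We prove instead that every word in the linearization and its adjoint is close to a multiple of the identity in the entrywise norm
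\[
|A|_4=\Big(\sum_{p,q}|A_{pq}|^4\Big)^{1/4}.
\]
The result is related to the asymptotic freeness produced by random signs and permutations in \cite{AF}.

\subsection{Words in the Truncated Matrices}

In this subsection $Y$ is built from the $\widetilde X_a$. The symbol $\Gamma$ denotes any quantity of the form $C(1+\|Y\|)^C$. Its moments are bounded, by Lemma \ref{lem:single}(i). Let $P_i$ be the rank $m$ projection onto the $i$-th coordinates of the $m$ blocks. By (C) and Lemma \ref{lem:single}(i),
\begin{equation}\label{eq:center}
\frac1n\sum_i\E\big\|\E[P_iY\mid\F_i]\big\|_1^2\longrightarrow0 .
\end{equation}

\begin{lemma}\label{lem:flat}
For each word $W$ in $Y,Y^*$ there is a constant $c_W$, depending only on the word, such that $\E|W-c_WI|_4^4=o(n)$.
\end{lemma}

\begin{proof}
We argue by induction on the length $L$ of $W$. The empty word has $c_W=1$.

\emph{Alternating words.} If $Y$ and $Y^*$ alternate in $W$, each nonzero block of $W$ is an alternating word in a single $\widetilde X_a$ and its adjoint. An entry of that block is $n^{-L/2}$ times a sum over walks of length $L$ in the complete bipartite graph of rows and columns.

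Consider first the entries whose two endpoints are distinct vertices. The sum of their fourth absolute moments is a sum over quadruples of walks. A quadruple contributes only if every edge it uses is used at least twice. It then has at most $2L+1$ vertices, with equality only for a tree all of whose edges are used exactly twice. Equality is impossible, because in a tree all four walks use the edges between the two endpoints. These entries therefore contribute $O(\log^{4L}n)$.

The remaining entries are the diagonal ones for even $L$, and they are real. In their $p$-th moment the same count leaves only $p$ edge-disjoint doubly traversed trees with a common root. So this moment tends to $c_W^p$, where $c_W$ is the Catalan number of index $L/2$. Hence $\E|W_{qq}-c_W|^4\to0$ uniformly in $q$. For odd $L$ we take $c_W=0$.

\emph{Other words.} After taking adjoints if necessary, we may write $W=W_1YW_2$, where $W_1$ ends with the letter $Y$. A superscript $(i)$ means that $Y$ is replaced by the $\F_i$-measurable matrix $Y-P_iY$. Set
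\[
Z_i=W_1^{(i)}P_iY\,W_2^{(i)},\qquad \langle A,G\rangle=\sum_{p,q}A_{pq}\overline{G_{pq}} .
\]
By \eqref{eq:center}, any $\F_i$-measurable matrices $G_i$ with $\|G_i\|\le\Gamma$ satisfy
\begin{equation}\label{eq:test}
\sum_i|\E\langle Z_i,G_i\rangle|=o(n).
\end{equation}

Expand the letters $Y-P_iY$ and $Y^*-Y^*P_i$ in $Z_i$. This gives
\begin{equation}\label{eq:expand}
Z_i=W_1P_iYW_2+\sum\pm A_0P_iA_1P_i\cdots P_iA_r ,
\end{equation}
where $r\ge2$ and $A_0A_1\cdots A_r=W$ in each term of the sum. Each $A_j$ is a subword of $W_1$ or of $YW_2$, so it is shorter than $W$. Since $W_1$ ends with $Y$, no additional $P_i$ is inserted at the position of the original one. Hence $A_0A_r$ is also shorter than $W$.

Let $\eps_i$ be the sum of $|(A-c_AI)P_i|_4+|P_i(A-c_AI)|_4$ over all words $A$ shorter than $W$. By induction, $\sum_i\E\eps_i^4=o(n)$. We draw two conclusions from \eqref{eq:expand}.

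First, replace the inner words $A_1,\ldots,A_{r-1}$ by their constants and use $\sum_iP_i=I$. We obtain
\begin{equation}\label{eq:SD}
W=\sum_iZ_i+Q+\mathcal E,\qquad\|\mathcal E\|_1\le\Gamma\sum_i\eps_i ,
\end{equation}
where $Q$ is a linear combination of shorter words with coefficients depending only on $W$. Define $c_W$ as the corresponding combination of their constants. Then $\E|Q-c_WI|_4^4=o(n)$.

Second, replace all the words in \eqref{eq:expand} by their constants. This shows that every entry of $Z_i-\kappa P_i$ has modulus at most $\Gamma\eps_i$, for some constant $\kappa$. Taking $G_i=P_i$ in \eqref{eq:test} forces $\kappa=0$. Thus
\begin{equation}\label{eq:small}
\max_{p,q}|(Z_i)_{pq}|\le\Gamma\eps_i .
\end{equation}

Now let $F=W-c_WI$ and $G_{pq}=|F_{pq}|^2F_{pq}$. The operator norm is submultiplicative for entrywise products, so $\|G\|\le\|F\|^3\le\Gamma$. By \eqref{eq:SD},
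\[
|F|_4^4=\sum_i\langle Z_i,G^{(i)}\rangle+\sum_i\langle Z_i,G-G^{(i)}\rangle+\langle Q-c_WI,G\rangle+\langle\mathcal E,G\rangle .
\]
The first and last terms have expectation $o(n)$, by \eqref{eq:test} and \eqref{eq:SD}. So does the third, since it is bounded by $|Q-c_WI|_4|F|_4^3$ and $|F|_4^4\le\Gamma n$.

For the second term, $D=F-F^{(i)}$ has bounded rank, so $\|D\|_1\le\Gamma$. The singular value decomposition of $D$ gives $\sum_{p,q}|D_{pq}||F_{pq}|^2\le\|D\|_1\|F\|^2$, and likewise with $F^{(i)}$. By \eqref{eq:small},
\[
|\langle Z_i,G-G^{(i)}\rangle|\le\Gamma\eps_i\sum_{p,q}|D_{pq}|\big(|F_{pq}|^2+|F^{(i)}_{pq}|^2\big)\le\Gamma\eps_i .
\]
The sum over $i$ has expectation $o(n)$, which completes the induction.
\end{proof}

\subsection{Removal of the Truncation}

By Lemma \ref{lem:flat}, the normalized trace of each diagonal block of $W$ tends to $c_W$ in probability. Hence, for the truncated factors, all moments of $(Y-z)^*(Y-z)$ and of $(M-z)^*(M-z)$ converge to limits depending only on $m$ and $z$. The norms are bounded, so the singular value distributions converge weakly in probability.

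By Lemma \ref{lem:single}(ii), $X_a-\widetilde X_a$ is almost surely the sum of a matrix of norm $o(1)$ and a matrix of rank $o(n)$. Since the $\widetilde X_a$ are bounded, the changes in $Y$ and $M$ have the same form. They do not affect the weak limits.

Finally, changing one tuple of rows changes $Y$ and $M$ by matrices of rank at most $m$. It therefore changes the distribution functions of $\nu_{Y-z}$ and $\nu_{M-z}$ by $O(1/n)$. For independent tuples, McDiarmid's inequality and the Borel--Cantelli lemma give almost sure convergence. This proves Lemma \ref{lem:sv}. \qed

\section{Proof of Lemma \ref{lem:N1}}\label{sec:N1}

Fix $z\ne0$ and let $R=Y-z$. We bound $|\det R|$ from below without estimating the least singular value. There are three steps.
\begin{enumerate}
\item By (N1), no principal minor of nearly full order is much larger than $|\det R|$.
\item A large principal minor exists if, for every ordering of the indices, there is a large minor whose deleted rows come before its deleted columns.
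\item Such minors exist because the off-diagonal blocks of $R$ have large rank. This follows from properties of the individual factors.
\end{enumerate}
For $S,S'\subset[N]$ with $|S|=|S'|$, write
\[
\Delta(S,S')=|\det R_{S^c,S'^c}|,\qquad \Delta_\delta=\max_{S}\,\delta^{|S|}\Delta(S,S)\quad(0<\delta<1).
\]
The empty determinant is $1$.

\subsection{Fractional Moments}

The first step adapts the fractional moment idea of Aizenman and Molchanov \cite{AM}.

\begin{lemma}\label{lem:frac}
Under {\rm(N1)}, $R$ is almost surely invertible and
\[
\E\big(\Delta_\delta/|\det R|\big)^\alpha\le\big(1+K(\delta/|z|)^\alpha\big)^N .
\]
\end{lemma}

\begin{proof}
Let $f_T$ be the determinant of $Y-z$ after the rows of $Y$ in $T$ have been set to zero. Then $|f_T|=|z|^{|T|}\Delta(T,T)$. Let $p\notin T$, and let $x$ be the row of a factor that appears in row $p$ of $Y$. We have $f_T=f_{T\cup\{p\}}+xb$, where $f_{T\cup\{p\}}$ and $b$ depend only on the other rows. Since $f_{[N]}=(-z)^N$, downward induction and (N1) show that almost surely no $f_T$ vanishes.

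If $T\subset S$ and $p\in S\setminus T$, then $f_S$ does not involve $x$. So (N1) gives
\[
\E|f_S/f_T|^\alpha\le K\,\E|f_S/f_{T\cup\{p\}}|^\alpha .
\]
Iterating, $\E|f_S/f_\emptyset|^\alpha\le K^{|S|}$. Multiply by $(\delta/|z|)^{\alpha|S|}$ and sum over $S$.
\end{proof}

\subsection{Principal Minors}

Given a linear order on $[N]$, call a pair $(S,S')$ with $|S|=|S'|$ \emph{dominant} if every initial segment contains at least as many elements of $S$ as of $S'$. The next lemma is an instance of the capacity method of Gurvits \cite{Gu}, in a form close to that of Anari and Oveis Gharan \cite{AOG}. Han and Song \cite{HS} use Gurvits' inequality in a different way, for matrices with independent entries.

\begin{lemma}\label{lem:cap}
Suppose that every linear order on $[N]$ admits a dominant pair with $|S|\le q$ and $\Delta(S,S')\ge\Theta$. Then $\Delta_\delta\ge(1+\delta)^{-N}\delta^{2q}\,\Theta$.
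\end{lemma}

\begin{proof}
Call a real polynomial \emph{stable} if it is identically zero or has no zero with all variables in the open upper half-plane. We use the following facts \cite{BB,Br}.
\begin{itemize}
\item Stability is preserved by giving real values to some variables, and by the operator $1-\lambda\partial_a\partial_b$ for $\lambda\ge0$.
\item If $u_{00}+u_{10}a+u_{01}b+u_{11}ab$ is stable, then $u_{10}u_{01}\ge u_{00}u_{11}$.
\end{itemize}

Let $p_0(a,b)=\sum_{|S|=|S'|}\Delta(S,S')^2\prod_{i\in S}a_i\prod_{j\in S'}b_j$. Expansion in the diagonal entries gives
\[
p_0(a,-b)=(-1)^N\det\begin{pmatrix}\operatorname{diag}(a)&R\\R^*&\operatorname{diag}(b)\end{pmatrix}.
\]
This polynomial is stable, since a matrix with positive definite imaginary part is invertible. Define $p_1,\ldots,p_N$ recursively by
\[
p_{i-1}=u_{00}+u_{10}a_i+u_{01}b_i+u_{11}a_ib_i,\qquad p_i=u_{00}+\delta^3u_{11},
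\]
where the $u$'s are polynomials in the later variables with nonnegative coefficients. By the first fact, every $p_i(a,-b)$ is stable. By the second, $u_{10}u_{01}\le u_{00}u_{11}$ at positive values of the later variables. At such values,
\[
\inf_{t_i\in\R}p_{i-1}\big|_{a_i=\delta^2e^{t_i},\,b_i=\delta^2e^{-t_i}}\le\big(\sqrt{u_{00}}+\delta^2\sqrt{u_{11}}\big)^2\le(1+\delta)\,p_i .
\]
Moreover, $p_N=\sum_S\delta^{3|S|}\Delta(S,S)^2\le(1+\delta)^N\Delta_\delta^2$. Therefore
\[
\inf_{t\in\R^N}p_0(\delta^2e^t,\delta^2e^{-t})\le(1+\delta)^{2N}\Delta_\delta^2 .
\]
Given $t$, order the indices by decreasing $t_i$. A dominant pair satisfies $\sum_St_i\ge\sum_{S'}t_i$. So the left side is at least $\delta^{4q}\Theta^2$.
\end{proof}

\subsection{Construction of Dominant Pairs}

\begin{lemma}\label{lem:exchange}
Let $R$ be an invertible $N\times N$ matrix. Let $k,h,\ell$ be positive integers with $\ell\le h$ and $2k+\ell\le N$, and let $0<\theta\le1\le\Lambda$. Suppose that $s_h(R)\le\Lambda$, and that $R_{I^c,I}$ has at least $5h$ singular values $\ge\theta$ whenever $k\le|I|\le N-k$. Then every linear order admits a dominant pair with $|S|\le2k+\ell+2\ell N/h$ and
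\[
\Delta(S,S')\ge\binom N{k+\ell}^{-1}\tau^{2N/h}\prod_{j=2k+1}^{N-\ell}s_j(R),\qquad\tau=\Big(\frac\theta{6\Lambda^2}\Big)^\ell\binom{2N}\ell^{-1}.
\]
\end{lemma}

\begin{proof}
After relabeling, the order is the usual one. Put
\[
\varphi(u)=|S\cap[u]|-|S'\cap[u]| .
\]
Dominance means $\varphi\ge0$. Note that $|\varphi(u+1)-\varphi(u)|\le1$. We shall use twice the following consequence of the Cauchy--Binet formula: the squared moduli of the minors of order $r$ of a matrix add up to at least $(s_1\cdots s_r)^2$.

\emph{The initial pair.} Delete the first $k$ rows and the last $k$ columns of $R$. By interlacing, the $j$-th singular value of what remains is at least $s_{j+2k}(R)$. Its largest minor of order $N-2k-\ell$ gives a pair with $|S|=2k+\ell$ and
\[
\Delta(S,S')\ge\binom N{k+\ell}^{-1}\prod_{j=2k+1}^{N-\ell}s_j(R)>0 .
\]
Here $S$ contains the first $k$ indices and $S'$ the last $k$. Hence $\varphi(u)\ge0$ for $u\le k$ and for $u\ge N-k$, while $\varphi(u)\ge k-(k+\ell)=-\ell$ in between.

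\emph{Exchanges.} Cover the integers in $[k,N-k]$ by at most $2N/h$ subintervals $[j,j']$ with $j'-j\le h$. It suffices to prove the following claim and apply it to these intervals in turn.

\smallskip\noindent
\emph{Claim.} Suppose that $\Delta(S,S')>0$ and that $\varphi$ is negative somewhere on $[j,j']$. Then the pair can be changed so that $\varphi$ increases by $\ell$ on $[j,j']$ and decreases nowhere, $|S|$ increases by at most $\ell$, and $\Delta(S,S')$ is multiplied by at least $\tau$.
\smallskip

Let $Z$ be the $2N\times N$ matrix formed by the rows of the identity and the rows of $R$. Each index in $[N]$ labels two rows of $Z$. Identify $(S,S')$ with the set $\mathcal B$ consisting of the identity rows with labels in $S'$ and the rows of $R$ with labels outside $S$. This is a bijection between pairs and sets of $N$ rows of $Z$, under which
\[
|\det Z_{\mathcal B}|=\Delta(S,S'),\qquad\varphi(u)=\#\{\text{rows of $\mathcal B$ with label}>u\}-(N-u).
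\]
Split $\mathcal B$ into $\mathcal B_-$, with labels $\le j$, and $\mathcal B_+$, with labels $>j$. Since $\varphi(j)<h$, we have $|\mathcal B_+|\le N-j'+2h$. Let $\mathcal T$ be the set of all rows of $Z$ with labels $>j'$.

Put $I=[j']$, and write $v=(v',v'')\in\C^I\oplus\C^{I^c}$. Restrict $v'$ to a $5h$-dimensional subspace on which $\|R_{I^c,I}v'\|\ge\theta\|v'\|$. At most $2h$ linear conditions ensure that $\|R_{I^c,I^c}v''\|\le\Lambda\|v''\|$ and $\|Rv\|\le\Lambda\|v\|$. Impose also $Z_{\mathcal B_+}v=0$. The resulting space $V$ has dimension at least
\[
5h+(N-j')-2h-|\mathcal B_+|\ge h\ge\ell .
\]
For $v\in V$ we have $\|v''\|\le\|Z_{\mathcal T}v\|$ and $\theta\|v'\|\le\|Z_{\mathcal T}v\|+\Lambda\|v''\|$. Hence
\[
\|Z_{\mathcal B}v\|\le2\Lambda\|v\|\le6\Lambda^2\theta^{-1}\|Z_{\mathcal T}v\| .
\]
Let $T$ consist of the columns of $Z_{\mathcal T}Z_{\mathcal B}^{-1}$ indexed by $\mathcal B_-$. The vectors $Z_{\mathcal B}v$, $v\in V$, are supported on $\mathcal B_-$, so $s_\ell(T)\ge\theta/(6\Lambda^2)$. Thus $|\det T_{\mathcal A,\mathcal C}|\ge\tau$ for some $\ell$-element sets $\mathcal A\subset\mathcal T$ and $\mathcal C\subset\mathcal B_-$.

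The rows of $T$ indexed by $\mathcal T\cap\mathcal B$ vanish, so $\mathcal A$ is disjoint from $\mathcal B$. Replace $\mathcal C$ by $\mathcal A$ in $\mathcal B$. This multiplies $|\det Z_{\mathcal B}|$ by $|\det T_{\mathcal A,\mathcal C}|$. It trades $\ell$ labels $\le j$ for $\ell$ labels $>j'$, and it adds at most $\ell$ identity rows. The claim follows.
\end{proof}

\subsection{Proof of Lemma \ref{lem:N1}}

Fix $\eps\in(0,1)$. We choose $\delta$, $\gamma$ and $\lambda$ in this order. All assertions below hold almost surely for large $n$.

Choose $\delta\le\eps$ with $K(\delta/|z|)^\alpha\le\alpha\eps/2$. By Lemma \ref{lem:frac}, Markov's inequality and the Borel--Cantelli lemma,
\begin{equation}\label{eq:upper}
\Delta_\delta\le e^{\eps N}|\det R| .
\end{equation}
By \eqref{eq:large}, we can choose $\gamma\in(0,1/10)$ so that $k=\lceil\gamma N\rceil$ satisfies
\begin{equation}\label{eq:gamma}
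\delta^{-6k}\binom N{2k}\prod_{j\le2k}s_j(R)\le e^{\eps N}.
\end{equation}

Let $k\le|I|\le N-k$, and let $f_a$ be the proportion of block $a$ that lies in $I$, with $a$ taken modulo $m$. We claim that $f_a\le1-\gamma$ and $f_{a+1}\ge\gamma$ for some $a$. Indeed, some $f_b$ is at least $\gamma$. If the claim failed, going backwards around the cycle from $b$ would give $f_a>1-\gamma$ for every $a$, which is impossible.

So $R_{I^c,I}=Y_{I^c,I}$ contains a submatrix of some $X_a$ with both sides at least $\gamma n$. By Lemma \ref{lem:single}(iii) and \eqref{eq:large}, the hypotheses of Lemma \ref{lem:exchange} hold with $h=\lfloor cN\rfloor$ and with constants $c,\theta,\Lambda$ depending on $\gamma$.

Choose $\lambda>0$ so small that $1\le\ell\le\lambda N$ implies
\[
\ell\le h,\qquad\ell+2\ell N/h\le k,\qquad\tau^{2N/h}\ge e^{-\eps N}.
\]
For all such $\ell$, Lemma \ref{lem:exchange} and Lemma \ref{lem:cap} with $q=3k$ give
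\[
\Delta_\delta\ge e^{-2\eps N}\delta^{6k}\binom N{2k}^{-1}\prod_{j=2k+1}^{N-\ell}s_j(R).
\]
Together with \eqref{eq:upper} and \eqref{eq:gamma}, this yields
\[
\sum_{j>N-\ell}\log\frac1{s_j(R)}\le4\eps N\qquad(1\le\ell\le\lambda N).
\]
Let $L>8\eps/\lambda$. The case $\ell=\lfloor\lambda N\rfloor$ shows that fewer than $\lambda N$ singular values lie below $e^{-L}$. Taking $\ell$ to be their number, we get $\int_{s<e^{-L}}|\log s|\,\nu_R(\ud s)\le4\eps$. Let $\eps\to0$ along a sequence. \qed

\section{Proof of Lemma \ref{lem:N2}}\label{sec:N2}

Write $M=X_1B$ with $B=X_2\cdots X_m$. Let $x_i$ be row $i$ of $X_1$, and let $\G_i$ be generated by the other $mn-1$ rows. Let $\Pi_T$ be the orthogonal projection onto a subspace $T$. In this section $k=\lceil\log^2n\rceil$ and $z\ne0$.

\subsection{Projections of a Row}

\begin{lemma}\label{lem:ball}
If $T\subset\C^n$ is a $\G_i$-measurable subspace of dimension $d\ge1$, then
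\[
\Prob\big(\|x_i\Pi_T\|\le c(d/n)^{3/2}\mid\G_i\big)\le2e^{-cd}.
\]
\end{lemma}

\begin{proof}
Let the columns of $V$ be an orthonormal basis of $T$. By the Cauchy--Binet formula, some set $J$ of $d$ rows has $|\det V_J|^2\ge\binom nd^{-1}\ge(d/en)^d$. Write $V_J=UO$ with $U$ upper triangular and $O$ unitary. All $|U_{jj}|$ are at most $1$, so at least half of them are at least $d/(en)$.

Let $\zeta_1,\ldots,\zeta_d$ be the entries of $\sqrt nx_i$ in $J$. Then
\[
n\|x_i\Pi_T\|^2=\sum_j|U_{jj}|^2|\zeta_j-u_j|^2,
\]
where $u_j$ depends only on $\G_i$, the entries outside $J$, and $\zeta_1,\ldots,\zeta_{j-1}$. Given these, $|\zeta_j-u_j|>c_0$ has probability at least $c_0$, by (N2). So the number of $j$ with $|U_{jj}|\ge d/(en)$ and $|\zeta_j-u_j|>c_0$ dominates a binomial variable with parameters $\lceil d/2\rceil$ and $c_0$. Chernoff's bound finishes the proof.
\end{proof}

We apply this to polynomially many pairs $(i,T)$. By the Borel--Cantelli lemma, almost surely for large $n$, all of them satisfy
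\begin{equation}\label{eq:ball}
\dim T\ge k\quad\Longrightarrow\quad\|x_i\Pi_T\|>c(\dim T/n)^{3/2}.
\end{equation}

\subsection{Intermediate Singular Values}

As in \cite{TV}, we count small singular values by projecting rows onto subspaces. Let $r(\eta)$ be the number of singular values of $M-z$ that are at most $\eta$.

\begin{lemma}\label{lem:inter}
There is $\eta_0>0$, depending on $z$, such that, almost surely for large $n$, every $\eta=2^{-j}\in[2^{-n},\eta_0]$ satisfies $r(\eta)\le3n\eta^{1/8}+k+1$.
\end{lemma}

\begin{proof}
Let $y_i$ be row $i$ of $M-z$, and put $H_i=\sum_{j\ne i}y_j^*y_j$. By the Schur complement formula, the numbers $g_i=(1+y_i(H_i+\eta^2)^{-1}y_i^*)^{-1}$ satisfy
\[
\sum_ig_i=\sum_j\frac{\eta^2}{s_j(M-z)^2+\eta^2}\ge\frac{r(\eta)}2 .
\]
Let $X'$ be $X_1$ with row $i$ set to zero. Let $V_i$ be the space of vectors $v$ such that
\begin{itemize}
\item $v$ is in the spectral subspace of $H_i$ for $[0,\eta^2]$, and $v(i)=0$;
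\item $Bv$ is in the spectral subspace of $X'^*X'$ for $[0,\eta^{-1/2}]$.
\end{itemize}
This space is $\G_i$-measurable. By Lemma \ref{lem:single}(ii), $\dim V_i\ge r(\eta)-1-2n\eta^{1/8}$. For $v\in V_i$ we have $\|X'Bv-zv\|\le\eta\|v\|$. If $\eta\le|z|/2$, this gives $\|Bv\|\ge\frac12|z|\eta^{1/4}\|v\|$. In particular, $T_i=BV_i$ has the same dimension as $V_i$.

Suppose that the asserted bound fails. Then $\dim T_i\ge n\eta^{1/8}+k$, so \eqref{eq:ball} provides a unit vector $v\in V_i$ with
\[
|y_iv|^2=|x_iBv|^2\ge c\,\eta^{3/8}\eta^{1/2}.
\]
The Cauchy--Schwarz inequality gives $|y_iv|^2\le g_i^{-1}v^*(H_i+\eta^2)v\le2\eta^2/g_i$. Hence $g_i\le C\eta$ for every $i$, and $r(\eta)\le2Cn\eta$. This is a contradiction when $\eta_0$ is small.
\end{proof}

\subsection{Least Singular Value Bound}

Under (N2) a row may lie on a given hyperplane with probability bounded away from zero, so the bound used in \cite{OS} does not apply. We consider $k+1$ nearby shifts at once, which turns one linear constraint on a row into $k$ constraints. Two deterministic lemmas are needed.

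\begin{lemma}\label{lem:poly}
If $F$ is a nonzero vector-valued polynomial of degree at most $n$, then
\[
\int_{|z|\le\rho}\frac{\|F'(z)\|}{\|F(z)\|}\,\ud^2z\le16\pi\rho n .
\]
\end{lemma}

\begin{proof}
For a scalar polynomial $f$ with roots $z_j$ we have $|f'/f|\le\sum_j|z-z_j|^{-1}$, so the integral is at most $2\pi\rho n$. Apply this to $f=gF$, where $g$ is a standard complex Gaussian row vector. For fixed $z$, each of the events $|f'|\ge\|F'\|/2$ and $|f|\le2\|F\|$ has probability at least $3/4$. Hence $\E|f'/f|\ge\|F'\|/(8\|F\|)$, and we conclude by Fubini's theorem.
\end{proof}

\begin{lemma}\label{lem:interp}
Let $2\le p\le Q$. Suppose that $\|M-z_l\|\le Q$ and $\|(M-z_l)v_l\|\le Q^{-4p}\|v_l\|$ for $1\le l\le p$, and that $Q^{-1}\le|z_l-z_{l'}|\le1$ for $l\ne l'$. Then
\[
\Big\|\sum_lv_l\Big\|\ge Q^{-2p}\max_l\|v_l\| .
\]
\end{lemma}

\begin{proof}
Assume that $\|v_j\|=1$ is the largest norm, and let $f(w)=\prod_{l\ne j}(w-z_l)$. Then $\|f(M)\|\le Q^{p-1}$ and $|f(z_j)|\ge Q^{1-p}$. For $l\ne j$ we have $\|f(M)v_l\|\le Q^{-3p-2}$. Telescoping gives $\|f(M)v_j-f(z_j)v_j\|\le pQ^{-3p-2}$. Thus
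\[
Q^{p-1}\Big\|\sum_lv_l\Big\|\ge Q^{1-p}-2pQ^{-3p-2}\ge\tfrac12Q^{1-p}.\qedhere
\]
\end{proof}

\begin{theorem}[Least singular value bound for $M$]\label{thm:lsv}
Under {\rm(N2)}, for almost every $z$, almost surely for large $n$, we have $s_n(M-z)\ge\exp(-C\log^3n)$.
\end{theorem}

\begin{proof}
Let $F_i(z)$ be column $i$ of the adjugate of $M-z$. It is a nonzero polynomial in $z$. It is $\G_i$-measurable, since it does not involve row $i$ of $M$. Put
\[
d_i(z)=\frac{|\det(M-z)|}{\|F_i(z)\|}=\frac{\|(M-z)F_i(z)\|}{\|F_i(z)\|}.
\]
Then $1/d_i(z)$ is the norm of column $i$ of $(M-z)^{-1}$, so $s_n(M-z)\ge n^{-1/2}\min_id_i(z)$.

Let $p=k+1$, $z_l=z+ln^{-6}$ and $Q=n^{3m+6}$. Apply Lemma \ref{lem:poly} to $F_i$ and to the determinant, and integrate along horizontal segments. For every realization,
\[
\int_{|z|\le\rho}\sum_i\max_{l\le p}\Big|\log\frac{d_i(z_l)}{d_i(z)}\Big|\,\ud^2z\le C(\rho+1)\,p\,n^{-4}.
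\]
The right side is summable in $n$. By Fubini's theorem, for almost every $z$, almost surely for large $n$, we have $F_i(z_l)\ne0$ and $d_i(z_l)\le2d_i(z)$ for all $i$ and $l\le p$.

Fix $i$, let $v_l=F_i(z_l)/\|F_i(z_l)\|$, and define the $\G_i$-measurable space
\[
T=\Big\{B\sum_l\alpha_lv_l:\ \sum_l\alpha_lz_lv_l(i)=0\Big\}.
\]
Suppose that $d_i(z)\le\frac12Q^{-5p}$. Take $v=\sum_l\alpha_lv_l$ as in the definition of $T$, with $\max_l|\alpha_l|=1$. Then $\|Mv-\sum_l\alpha_lz_lv_l\|\le pQ^{-5p}$. Coordinate $i$ of this inequality gives
\[
|x_iBv|\le pQ^{-5p}.
\]
On the other hand, by \eqref{eq:large}, Lemma \ref{lem:single}(ii) and Lemma \ref{lem:interp}, for large $n$,
\[
Q\|Bv\|\ge\|Mv\|\ge\tfrac12|z|Q^{-2p}-pQ^{-5p}\ge\tfrac14|z|Q^{-2p}.
\]
Hence $\dim T\ge p-1=k$ and $\|x_i\Pi_T\|\le Q^{-1}$. This contradicts \eqref{eq:ball}. So $d_i(z)>\frac12Q^{-5p}$ for every $i$.
\end{proof}

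\subsection{Proof of Lemma \ref{lem:N2}}

By Lemma \ref{lem:inter} and Theorem \ref{thm:lsv}, for almost every $z$, almost surely for large $n$, all small $\delta>0$ satisfy
\[
\int_{s\le\delta^2}|\log s|\,\nu_{M-z}(\ud s)\le\frac2n\int_0^\delta r(\eta)\,\frac{\ud\eta}\eta\le C\delta^{1/8}+\frac{C\log^5n}n .
\]
Together with \eqref{eq:large}, this proves Lemma \ref{lem:N2} and completes the proof of Theorem \ref{thm:main}. \qed

\begin{remark}
Condition (C) alone determines the limiting singular value distribution of every shift of the product, by Lemma \ref{lem:sv}. We have not been able to decide whether it also suffices for the convergence of the eigenvalues. In particular, Corollary \ref{cor:refresh} with $\eps=0$ is left open.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Ad} R. Adamczak, \emph{On the Marchenko--Pastur and circular laws for some classes of random matrices with dependent entries}, Electron. J. Probab. 16 (2011).
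\bibitem{AC} R. Adamczak, D. Chafa\"i, \emph{Circular law for random matrices with unconditional log-concave distribution}, arXiv:1303.5838.
\bibitem{AM} M. Aizenman, S. Molchanov, \emph{Localization at large disorder and at extreme energies: an elementary derivation}, Comm. Math. Phys. 157 (1993).
\bibitem{ABK} G. Akemann, S.-S. Byun, N.-G. Kang, \emph{A non-Hermitian generalisation of the Marchenko--Pastur distribution: from the circular law to multi-criticality}, Ann. Henri Poincar\'e 22 (2021).
\bibitem{AOG} N. Anari, S. Oveis Gharan, \emph{A generalization of permanent inequalities and applications in counting and optimization}, Adv. Math. 383 (2021).
\bibitem{AF} G. Anderson, B. Farrell, \emph{Asymptotically liberating sequences of random unitary matrices}, Adv. Math. 255 (2014).
\bibitem{Bai} Z. D. Bai, \emph{Circular law}, Ann. Probab. 25 (1997).
\bibitem{BvH} A. Bandeira, R. van Handel, \emph{Sharp nonasymptotic bounds on the norm of random matrices with independent entries}, Ann. Probab. 44 (2016).
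\bibitem{BB} J. Borcea, P. Br\"and\'en, \emph{Multivariate P\'olya--Schur classification problems in the Weyl algebra}, Proc. London Math. Soc. 101 (2010).
\bibitem{Bo} C. Bordenave, \emph{On the spectrum of sum and product of non-Hermitian random matrices}, Electron. Commun. Probab. 16 (2011).
\bibitem{BC} C. Bordenave, D. Chafa\"i, \emph{Around the circular law}, Probab. Surv. 9 (2012).
\bibitem{Br} P. Br\"and\'en, \emph{Polynomials with the half-plane property and matroid theory}, Adv. Math. 216 (2007).
\bibitem{BJW} Z. Burda, R. A. Janik, B. Waclaw, \emph{Spectrum of the product of independent random Gaussian matrices}, Phys. Rev. E 81 (2010).
\bibitem{Gi} V. L. Girko, \emph{Circular law}, Theory Probab. Appl. 29 (1984).
\bibitem{GT} F. G\"otze, A. Tikhomirov, \emph{On the asymptotic spectrum of products of independent random matrices}, arXiv:1012.2710.
\bibitem{Gu} L. Gurvits, \emph{Van der Waerden/Schrijver--Valiant like conjectures and stable (aka hyperbolic) homogeneous polynomials: one theorem for all}, Electron. J. Combin. 15 (2008).
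\bibitem{Han1} Y. Han, \emph{The circular law for random band matrices with arbitrary doubly stochastic variance profiles}, arXiv:2410.16457.
\bibitem{Han2} Y. Han, \emph{Universality of Brown measure convergence for non-Gaussian matrix polynomials with adjoints}, arXiv:2611.20657.
\bibitem{HS} Y. Han, Z. Song, \emph{A new second-moment method for spectral measures of inhomogeneous non-Hermitian random matrices}, arXiv:2611.25547.
\bibitem{KOV} P. Kopel, S. O'Rourke, V. Vu, \emph{Random matrix products: universality and least singular values}, arXiv:1802.03004.
\bibitem{Ne} Y. Nemish, \emph{Local law for the product of independent non-Hermitian matrices with independent entries}, arXiv:1512.03117.
\bibitem{NO} H. Nguyen, S. O'Rourke, \emph{On the concentration of random multilinear forms and the universality of random block matrices}, Probab. Theory Related Fields 162 (2015).
\bibitem{ORSV} S. O'Rourke, D. Renfrew, A. Soshnikov, V. Vu, \emph{Products of independent elliptic random matrices}, arXiv:1403.6080.
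\bibitem{OS} S. O'Rourke, A. Soshnikov, \emph{Products of independent non-Hermitian random matrices}, Electron. J. Probab. 16 (2011); arXiv:1012.4497.
\bibitem{TV} T. Tao, V. Vu, \emph{Random matrices: universality of ESDs and the circular law}, with an appendix by M. Krishnapur, Ann. Probab. 38 (2010).
\end{thebibliography}

\end{document}
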